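\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theoI}{Theorem}
\renewcommand{\thetheoI}{\Alph{theoI}}
\newtheorem{coroI}[theoI]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{exple}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\se}{\mathrm{se}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Orb}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\Chol}{\mathcal C_{\mathrm{hol}}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

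\title{Symplectic slices of elliptic coadjoint orbits for noncompact subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper gives a global normal form for the symplectic slice of an elliptic coadjoint orbit of a real reductive group, relative to a reductive subgroup that may be noncompact.

\medskip

Let $G$ be a connected real reductive group, $K$ a maximal compact subgroup and $\g=\kk\oplus\p$ the Cartan decomposition. When $G/K$ is Hermitian, McDuff \cite{McD} proved that it is symplectomorphic to the vector space $\p$. Deltour \cite[Th\'eor\`eme A]{Del10}, \cite{Del13} extended this to every holomorphic orbit $\Orb_\Lambda=G\cdot\Lambda$, by constructing a $K$-equivariant symplectomorphism
\[
K\cdot\Lambda\times\p\longrightarrow\Orb_\Lambda .
\]
He deduced from it the equations of the Kirwan polyhedron of $\Orb_\Lambda$ \cite{Del10,Del12}.

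These theorems only involve the action of a compact group. Let now $G'\subset G$ be a connected reductive subgroup, with $\g'=\kk'\oplus\p'$ and $\p=\p'\oplus\q$. The moment map of $G'$ on $\Orb_\Lambda$ is the projection $\pi:\g\to\g'$. Following Weinstein \cite{Wei}, one singles out the open set $\g'_\se=G'\cdot\kk'_\se$ of \emph{strongly elliptic} elements, those with compact stabilizer. The part of the orbit lying above it is $G'\times_{K'}Y$, where
\[
Y=\Orb_\Lambda\cap\pi^{-1}(\kk'_\se)
\]
is the \emph{symplectic slice}. In the orbit method this part corresponds to the discrete series of $G'$. The problem is to identify the Hamiltonian $K'$-manifold $Y$.

Paradan \cite{Par15,Par23} studied it when $\Orb_\Lambda$ is holomorphic and $\kk'$ contains the element $z_0$ that defines the complex structure of $G/K$. Using the branching rule of Jakobsen and Vergne \cite{JV}, he showed that $Y$ and $K\cdot\Lambda\times\q$ have the same Kirwan polyhedron. In the journal version of \cite{Par23} he conjectured that they are $K'$-equivariantly symplectomorphic. Deltour's theorem is the case $G'=K$.

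We prove this conjecture as a special case of a theorem that holds for every elliptic orbit and every reductive subgroup. The groups need not be Hermitian, and the projection need not be proper.

\medskip

Section \ref{sec:slices} recalls the facts about slices that we need. We work with a Hamiltonian $G$-manifold $(M,\Omega,\Phi)$ of one of the following two kinds:
\begin{enumerate}
\item[(I)] $M=\Orb_\Lambda$ with $\Lambda\in\kk$, an arbitrary elliptic orbit;
\item[(II)] $M$ is arbitrary and $\Phi(M)\subset\g_\se$.
\end{enumerate}
In both cases $N=\Phi^{-1}(\kk)$ is a Hamiltonian $K$-manifold, and $N=K\cdot\Lambda$ in case (I). The space $\p_\C$ has a flat symplectic form $\omega$, with moment map $\mu(A+iB)=[A,B]$. For $\eta\in\kk$, let $\p_\eta^\pm\subset\p_\C$ be the sum of the positive (resp.\ negative) eigenspaces of $-i\ad\eta$. Put
\[
\phi(y,v)=\pi\bigl(\Phi(y)+\mu(v)\bigr),\qquad (y,v)\in N\times\p_\C,
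\]
and define the \emph{flat model}
\[
\Y=\bigl\{(y,v)\in N\times\p_\C\ ;\ v\in\p^+_{\Phi(y)},\ \ \xi:=\phi(y,v)\in\kk'_\se,\ \ \pi v\in\p'^-_\xi\bigr\}.
\]
The last condition says that $v$ is orthogonal to $\p'^+_\xi$.

Sections \ref{sec:nahm} and \ref{sec:ends} prove the main result.

\begin{theoI}\label{thA}
The set $\Y$ is a symplectic submanifold of $N\times\p_\C$. There is a $K'$-equivariant symplectomorphism
\[
F:\Y\longrightarrow Y=(\pi\circ\Phi)^{-1}(\kk'_\se)
\]
such that $\pi\circ\Phi\circ F=\phi$, and $F(y,0)=y$ whenever $(y,0)\in\Y$. It commutes with all automorphisms of the Hamiltonian $G$-manifold $M$, and it extends to an isomorphism of Hamiltonian $G'$-manifolds
\[
G'\times_{K'}\Y\ \simeq\ (\pi\circ\Phi)^{-1}(\g'_\se).
\]
\end{theoI}

The proof joins $\Y$ to $Y$ through a family $(\M_s)_{s\in[0,1]}$ of spaces of solutions of an ordinary differential equation on the line. At $s=0$ the equation is linear on each half-line. At $s=1$ it is Nahm's system, for $\g$ when $t>0$ and for $\g'$ when $t<0$. A circle acts on every $\M_s$, and its Hamiltonian replaces the proper moment map in Deltour's version of Moser's argument.

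Nahm's equations were applied to coadjoint orbits by Kronheimer \cite{Kro}, and to real orbits by Vergne \cite{Ver}, Biquard \cite{Biq} and Bielawski \cite{Bie}. The last two authors obtain $K$-invariant K\"ahler structures on real orbits, and the case of compact $G'$ in Theorem \ref{thA} is close to their work. Our concern is the noncompact case. We solve the equations by Donaldson's variational method \cite{Don}, and matching conditions like ours at $t=0$ are familiar from monopole theory \cite{Hur}. All the facts that we use about these equations are proved below.

\medskip

Section \ref{sec:criterion} determines when the model describes the whole of a strongly elliptic orbit.

\begin{theoI}\label{thB}
For $\Lambda\in\kk_\se$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\pi(\Orb_\Lambda)\subset\g'_\se$;
\item[(b)] $\pi(\p^+_\eta)\subset\p^+_\eta$ for all $\eta\in K\cdot\Lambda$.
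\end{enumerate}
They hold if $\pi$ is proper on $\Orb_\Lambda$. When they hold, $\Y$ is the vector bundle over $K\cdot\Lambda$ with fibres $\p_\eta^+\cap\q_\C$, and $\Orb_\Lambda\simeq G'\times_{K'}\Y$.
\end{theoI}

This is an orbit analogue of the criteria for discrete decomposability in terms of associated varieties, for which see Kobayashi \cite{Kob} and Kitagawa \cite{Kit}.

\medskip

Section \ref{sec:hol} returns to the Hermitian case. Let $z_0$ be central in $\kk$ with $\ad(z_0)^2=-1$ on $\p$, and give $\p$ the form $\Omega_\p(A,B)=(A,[z_0,B])$. The holomorphic orbits are those that meet the open set
\[
\U=K\cdot\Chol=\{\eta\in\kk\ ;\ \p^+_\eta=\p^+_{z_0}\}.
\]

\begin{coroI}[Paradan's conjecture]\label{corC}
Let $\Lambda\in\U$ and assume that $[z_0,\p']\subset\p'$. Then $\Orb_\Lambda\cap\pi^{-1}(\kk')$ is $K'$-equivariantly symplectomorphic to $K\cdot\Lambda\times\q$, and
\[
\Orb_\Lambda\simeq G'\times_{K'}(K\cdot\Lambda\times\q)
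\]
as Hamiltonian $G'$-manifolds. More generally, $M\simeq G'\times_{K'}(N\times\q)$ for every Hamiltonian $G$-manifold with $\Phi(M)\subset G\cdot\U$.
\end{coroI}

Case (II) also allows one to treat all holomorphic orbits with a single map.

\begin{coroI}\label{corD}
There is a $K$-equivariant Poisson diffeomorphism from $\U\times\p$ onto the open cone $G\cdot\U$ which sends $(\eta,0)$ to $\eta$.
\end{coroI}

We do not treat non-elliptic orbits of $G$. When condition (a) fails, we say nothing about the part of the orbit that lies outside $\pi^{-1}(\g'_\se)$.

\section*{Notation}

The group $G=\exp(\p)K$ is connected and reductive, with $K$ compact. The subgroup $G'=\exp(\p')K'$ is closed, connected and stable under the Cartan involution. Primes always refer to $G'$. We write $gx$ for $\operatorname{Ad}(g)x$.

We identify $\g^*$ with $\g$ by an invariant form $b$ that is positive on $\kk$ and negative on $\p$, with $\kk\perp\p$. Changing its sign on $\p$ gives a scalar product $(\cdot,\cdot)$, for which $\ad\kk$ is skew and $\ad\p$ is symmetric. We extend $b$ and the orthogonal projection $\pi$ complex-linearly. We extend $(\cdot,\cdot)$ to the \emph{real} scalar product on $\g_\C$ with $|A+iB|^2=|A|^2+|B|^2$. The map $\pi$ is $G'$-equivariant, and $\q$ is the orthogonal complement of $\p'$ in $\p$.

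For $X\in\kk$, the operator $H_X=-i\ad X$ on $\p_\C$ is Hermitian, and its spectrum is symmetric about $0$. Its least positive eigenvalue is $\kappa(X)$; if there is none we put $\kappa(X)=1$. The set $\kk_\se$ consists of the $X$ for which $H_X$ is invertible, and $\g_\se=G\cdot\kk_\se$.

We write $X\cdot m=\frac{d}{dt}e^{tX}m|_{t=0}$. Moment maps are equivariant and satisfy $d\,b(\Phi,X)=\Omega(X\cdot m,\,\cdot\,)$.

\section{Symplectic slices}\label{sec:slices}

This section collects standard facts about strongly elliptic elements and about the moment map of $\p_\C$.

\subsection{Strongly elliptic elements}

For $X\in\kk$ and $Z\in\p$, the symmetry of $\ad Z$ gives
\begin{equation}\label{sinh}
|(e^ZX)_\p|=|\sinh(\ad Z)X|\geqslant|[Z,X]| .
\end{equation}
Hence $G\cdot X\cap\kk=K\cdot X$. If $X\in\kk_\se$, the right-hand side is at least $\kappa(X)|Z|$, so $gX\in\kk$ forces $g\in K$. Since compact subgroups are conjugate into $K$, it follows that $\g_\se$ is the set of elements with compact stabilizer. Recall also that elliptic orbits are closed.

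\begin{lemm}[\cite{Wei,Par15}]\label{slice}
Let $(M,\Omega,\Phi')$ be a Hamiltonian $G'$-manifold. Then $Y=\Phi'^{-1}(\kk'_\se)$ is a symplectic submanifold of codimension $\dim\p'$, and $G'\times_{K'}Y$ is diffeomorphic to the open set $\Phi'^{-1}(\g'_\se)$. On this set, $\Omega$ is determined by the restrictions of $\Omega$ and $\Phi'$ to $Y$.
\end{lemm}

\begin{proof}
Let $m\in Y$ and $\xi=\Phi'(m)$. Since $[\p',\xi]=\p'$, the map $\Phi'$ is transverse to $\kk'$ at $m$, and $T_mM=T_mY\oplus\p'\cdot m$. The summands are $\Omega$-orthogonal, because $b(\Phi',Z)$ vanishes on $Y$ for $Z\in\p'$. On the second one, $\Omega(Z_1\cdot m,Z_2\cdot m)=b(\xi,[Z_1,Z_2])$. Finally, $G'\times_{K'}Y\to M$ is injective by \eqref{sinh}.
\end{proof}

The formulas in this proof define the symplectic form on $G'\times_{K'}\Y$. Thus the last assertion of Theorem \ref{thA} follows from the others. The lemma, applied to $G$, also shows that $N$ is symplectic in case (II). In both cases (I) and (II) we have
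\begin{equation}\label{dim}
\dim M=\dim N+\dim_\R\p^+_{\Phi(y)},\qquad y\in N.
\end{equation}
We write $\Omega_N$ for the form of $N$ and for its pullbacks.

\subsection{The moment map of $\p_\C$}

Put $\omega(v,w)=(v,iw)$. Define the symmetric $\R$-bilinear map $\mu:\p_\C\times\p_\C\to\kk$ by
\[
(\mu(v,w),X)=(H_Xv,w),\qquad X\in\kk .
\]
The moment map of $K$ on $(\p_\C,\omega)$ is $\mu(v)=\frac12\mu(v,v)$. For $v=A+iB$ one finds $\mu(v)=[A,B]=\frac i2[v,\bar v]$. In particular $\mu$ maps $\p'_\C\times\p'_\C$ into $\kk'$. The adjoint of $\ad v$ is $\ad\bar v$, so
\begin{equation}\label{mumu}
4\,(\mu(v),\mu(w))=|[\bar v,w]|^2-|[v,w]|^2 .
\end{equation}
For the same reason, $\mu(v,w)=\mu(v,iw)=0$ implies $[\bar v,w]=0$.

\section{A deformation of Nahm's equations}\label{sec:nahm}

We construct here the family $(\M_s)$ and prove that its two ends are symplectomorphic.

\subsection{The manifolds $\M_s$}

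In case (I) fix $\delta$ with $0<\delta<\kappa(\Lambda)$. In case (II) put $\delta=0$. In both cases,
\begin{equation}\label{gap}
H_{\Phi(y)}\text{ has no eigenvalue in }[\delta,\kappa(\Phi(y))),\qquad y\in N.
\end{equation}
Let $\varrho(t)=e^{\delta\max(t,0)}$. A \emph{path} is a pair of maps $(-\infty,0]\to\p'_\C$ and $[0,\infty)\to\p_\C$. We write $v(0^-)$ and $v(0^+)$ for its two values at $0$.

Let $\LL$ be the Banach space of paths with $\varrho v\in L^1$. Let $\V$ be the Banach space of paths that are locally absolutely continuous on each half-line and satisfy
\[
v\in\LL,\qquad \dot v\in\LL,\qquad v(0^-)=\pi v(0^+).
\]
For $v\in\V$, the function $\varrho v$ is bounded and tends to $0$ at $\pm\infty$. For a function $f$ on the two half-lines we put
\[
I_s(f)=s\int_\R f\,dt+(1-s)f(0^+).
\]

To $(s,y,v)\in\R\times N\times\V$ we attach the function $T$ defined by
\begin{equation}\label{T}
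\dot T=-s\mu(v),\qquad T(+\infty)=\Phi(y),\qquad
T(0^-)=\pi\bigl(T(0^+)+(1-s)\mu(v(0^+))\bigr).
\end{equation}
It takes values in $\kk$ for $t>0$ and in $\kk'$ for $t<0$. Its limit at $-\infty$ is
\[
\xi=\pi\bigl(\Phi(y)+I_s(\mu(v))\bigr).
\]
The map $\mathcal E(s,y,v)=\dot v+H_Tv$ is a continuous polynomial in $(s,\Phi(y),v)$ with values in $\LL$, so it is smooth. Define
\[
\M=\{(s,y,v)\ ;\ 0\leqslant s\leqslant1,\ \ \xi\in\kk'_\se,\ \ \dot v+H_Tv=0\},
\]
and let $\M_s$ be its fibre over $s$. Let $L:T_yN\times\V\to\LL$ be the differential of $\mathcal E$ in the variables $(y,v)$, and put
\[
\Omega_s\bigl((u,a),(u',a')\bigr)=\Omega_N(u,u')+I_s(\omega(a,a')).
\]

\begin{theo}\label{nondeg}
At every point of $\M$, the operator $L$ is surjective, its kernel has dimension $\dim M-\dim\p'$, and $\Omega_s$ is nondegenerate on this kernel.
\end{theo}

The proof is postponed to paragraph \ref{par:nondeg}. By the implicit function theorem, $\M$ is then a manifold with boundary, $s:\M\to[0,1]$ is a submersion, and each $(\M_s,\Omega_s)$ is symplectic.

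\subsection{Decay of the solutions}

\begin{lemm}\label{decay}
Let $s\geqslant0$, and let $(T,v)$ solve $\dot T=-s\mu(v)$, $\dot v=-H_Tv$ on $[0,\infty)$, with $v\not\equiv0$ and $T(t)\to\eta$. Then $R=-\frac{d}{dt}\log|v|$ decreases to an eigenvalue $\ell$ of $H_\eta$, and $|H_Tv-\ell v|/|v|\to0$ along some sequence $t_j\to\infty$. In particular $|v(t)|\leqslant e^{-\ell t}|v(0)|$.
\end{lemm}

\begin{proof}
The function $v$ never vanishes, and $R=(H_Tv,v)/|v|^2$ is bounded. We compute
\[
\dot R=-2\,\frac{s|\mu(v)|^2+|H_Tv-Rv|^2}{|v|^2}\leqslant0 .
\]
So $R$ has a limit $\ell$ and $\dot R$ is integrable. This gives the sequence $t_j$. Any limit point of $v(t_j)/|v(t_j)|$ is an eigenvector of $H_\eta$ for the eigenvalue $\ell$.
\end{proof}

The pair $(-T(-t),v(-t))$ solves the same equations, so the lemma also applies to the negative half-line, with $\g'$ in place of $\g$. At a point of $\M$, the integrability of $\varrho v$ forces $\ell\geqslant\delta$ at $+\infty$ and $\ell\geqslant0$ at $-\infty$. By \eqref{gap} and because $\xi\in\kk'_\se$, we obtain
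\begin{equation}\label{exp}
|v(t)|\leqslant e^{-\kappa(\Phi(y))t}|v(0^+)|\quad(t>0),\qquad
|v(t)|\leqslant e^{\kappa'(\xi)t}|v(0^+)|\quad(t<0).
\end{equation}

\subsection{Symplectomorphism between $\M_0$ and $\M_1$}

\begin{prop}\label{moser}
There is a $K'$-equivariant symplectomorphism $\M_0\to\M_1$ that preserves $\xi$ and sends $(0,y,0)$ to $(1,y,0)$. It commutes with the automorphisms of $M$.
\end{prop}

\begin{proof}
Let $\alpha$ be the $1$-form on $\M$ whose value on a tangent vector $(\sigma,u,a)$ at $(s,y,v)$ is $\frac12I_s(\omega(v,a))$. The closed form $\widehat\Omega=\Omega_N+d\alpha$ restricts to $\Omega_s$ on $\M_s$. By Theorem \ref{nondeg} there is a unique vector field $\zeta$ on $\M$ with
\[
ds(\zeta)=1,\qquad\iota(\zeta)\widehat\Omega=0 .
\]
Its flow preserves $\widehat\Omega$. It commutes with $K'$ and with the automorphisms of $M$, which act on the variable $y$. Where $v=0$, we have $\zeta=\partial_s$. It remains to prove that $\xi$ is constant on the trajectories, and that they are defined for all $s\in[0,1]$.

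\step{Step 1: conserved quantities.}
The group $K'\times S^1$ acts on $\M$ by $(s,y,v)\mapsto(s,ky,e^{i\theta}kv)$, and it preserves $\alpha$. The contraction of $\widehat\Omega$ with the generator of $X\in\kk'$ is $d(\xi,X)$. Its contraction with the generator of $S^1$ is $dE$, where
\[
E=\tfrac12I_s(|v|^2).
\]
Therefore $\xi$ and $E$ are constant on the trajectories.

If $u'\in T_yN$ lies in $\ker d\Phi$, then $(0,u',0)$ is tangent to $\M$. So the $N$-component of $\zeta$ is $\Omega_N$-orthogonal to $\ker d\Phi$, that is, it belongs to $\kk\cdot y$. The smooth $K$-invariant functions of $y$ are thus constant on a trajectory. They separate the $K$-orbits, so $y$ stays in one $K$-orbit.

\step{Step 2: the subset of $\M$ on which $\xi$, $E$ and $K\cdot y$ are prescribed is compact.}
By \eqref{T}, $T$ is uniformly bounded on this subset, so $|\dot v|\leqslant C|v|$ for a constant $C\geqslant1$. Hence $\int_0^\infty|v|^2\geqslant|v(0^+)|^2/2C$, and therefore $|v(0^+)|^2\leqslant4CE$.

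By \eqref{exp}, $\varrho|v|$ and $\varrho|\dot v|$ are then bounded by one fixed exponentially decreasing function. From any sequence we can extract a subsequence along which $s$ and $y$ converge and $v$ converges locally uniformly on both half-lines. By dominated convergence, $v$ converges in $\LL$ and $T$ converges uniformly. So $\dot v=-H_Tv$ converges in $\LL$. The limit has the same $\xi$, and so belongs to $\M$.

\smallskip
Every trajectory thus stays in a compact set, and the flow of $\zeta$ maps $\M_0$ diffeomorphically onto $\M_1$.
\end{proof}

\subsection{Proof of Theorem \ref{nondeg}}\label{par:nondeg}

Fix $(s,y,v)\in\M$ and put $D=\frac{d}{dt}+H_T$. We have $L(u,a)=Da+H_{T'}v$, where the variation $T'$ of $T$ is given by
\begin{equation}\label{Tprime}
\dot T'=-s\mu(v,a),\quad T'(+\infty)=d\Phi(u),\quad
T'(0^-)=\pi\bigl(T'(0^+)+(1-s)\mu(v,a)(0^+)\bigr).
\end{equation}

We first compute the index of $L$. Forget for a moment the matching condition at $0$. By \eqref{gap}, the operator $\frac{d}{dt}+H_{\Phi(y)}$ on the positive half-line is surjective, with kernel isomorphic to $\p^+_{\Phi(y)}$. The operator $\frac{d}{dt}+H_\xi$ on the negative half-line is surjective, with kernel isomorphic to $\p'^-_\xi$, of real dimension $\dim\p'$. The matching condition has real codimension $2\dim\p'$.

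The maps $a\mapsto H_{T-T(\pm\infty)}a\in\LL$ and $a\mapsto\mu(v,a)\in L^1$ are compact, by Rellich's theorem and because their coefficients tend to $0$ at infinity. The other terms of $L$ have finite rank. Hence $L$ is a Fredholm operator, and by \eqref{dim} its index is $\dim M-\dim\p'$.

The dual of $\LL$ is the space of paths $w$ with $w/\varrho\in L^\infty$.

\begin{lemm}\label{key}
Let $(u,a)\in\ker L$ and $w\in\LL^*$ satisfy
\begin{equation}\label{mult}
\Omega_s\bigl((u,a),(u',a')\bigr)=\int_\R\bigl(L(u',a'),w\bigr)\,dt\qquad\text{for all }(u',a')\in T_yN\times\V .
\end{equation}
Then $(u,a)=0$ and $w=0$.
\end{lemm}

The theorem follows from this lemma. Taking $(u,a)=0$ shows that the closed range of $L$ has zero annihilator, so $L$ is surjective. If $(u,a)\in\ker L$ is $\Omega_s$-orthogonal to $\ker L$, then the left-hand side of \eqref{mult} factors through $L$. This provides a $w$, and the lemma gives $(u,a)=0$.

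\begin{proof}[Proof of Lemma \ref{key}]
The functions $\nu_1=\mu(v,w)$ and $\nu_2=\mu(v,iw)$ are bounded and integrable, and they take values in $\kk'$ for $t<0$. Put
\[
U(t)=\int_{-\infty}^t\nu_1,\qquad c=a-[U,v].
\]
Since $U(0)\in\kk'$, we have $c\in\V$.

\step{Step 1: the equation of $w$.}
Let $T''$ be the variation \eqref{Tprime} attached to $(u',a')$. By Fubini's theorem,
\[
\int(H_{T''}v,w)=\int(T'',\nu_1)=\bigl(d\Phi(u'),U(\infty)\bigr)+I_s\bigl((\mu(v,a'),U)\bigr).
\]
The right-hand side equals $\Omega_s\bigl((U(\infty)\cdot y,[U,v]),(u',a')\bigr)$. So \eqref{mult} says that $u=U(\infty)\cdot y$ and that
\begin{equation}\label{weak}
I_s(\omega(c,a'))=\int(Da',w)\qquad\text{for all }a'\in\V .
\end{equation}
Hence $w$ is locally absolutely continuous on both closed half-lines, and integration by parts gives
\begin{equation}\label{w}
\dot w=H_Tw+isc,\qquad w(0^+)-w(0^-)=i(1-s)\,c(0^+).
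\end{equation}

\step{Step 2: $T'=[U,T]+\nu_2$.}
Put $\tau=T'-[U,T]$. We have $\mu(v,[U,v])=[U,\mu(v)]$, so \eqref{T} and \eqref{Tprime} give
\[
\dot\tau=[T,\nu_1]-s\mu(v,c),\qquad
\tau(0^-)=\pi\bigl(\tau(0^+)+(1-s)\mu(v,c)(0^+)\bigr).
\]
Moreover $\tau(+\infty)=0$, because $u=U(\infty)\cdot y$.

The function $\nu_2$ satisfies the same two relations. Indeed, for $X\in\kk$, equation \eqref{w} and the identity $[H_T,H_X]=-iH_{[T,X]}$ give
\[
\frac{d}{dt}(H_Xv,iw)=([H_T,H_X]v,iw)-s(H_Xv,c)=\bigl([T,\nu_1]-s\mu(v,c),X\bigr).
\]
For $X\in\kk'$, since $w(0^-)\in\p'_\C$, we have
\[
(\nu_2(0^-),X)=\bigl(H_Xv(0^+),iw(0^-)\bigr)=\bigl(H_Xv(0^+),\,iw(0^+)+(1-s)c(0^+)\bigr).
\]
So $\tau-\nu_2$ is constant for $t>0$. This constant is zero, as $\tau\to0$ and $\nu_2\in L^1$. The relation at $0$ then gives $\tau=\nu_2$ for $t<0$ as well.

\step{Step 3: $(u,a)=0$.}
From $Dv=0$ we get $D[U,v]=[\nu_1,v]-H_{[U,T]}v$. By Step 2, the equation $L(u,a)=0$ becomes
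\[
Dc+iH_{\nu_1}v+H_{\nu_2}v=0 .
\]
Taking $a'=ic$ in \eqref{weak}, we obtain
\[
-I_s(|c|^2)=\int\bigl(H_{\nu_1}v-iH_{\nu_2}v,\,w\bigr)=\int\bigl(|\nu_1|^2+|\nu_2|^2\bigr).
\]
Both sides must vanish. Hence $\nu_1=\nu_2=0$, $U=0$ and $c(0^+)=0$. Then $Dc=0$ gives $c=0$, and so $(u,a)=0$.

\step{Step 4: $w=0$.}
We now know that $\dot w=H_Tw$, that $w$ is continuous at $0$ with $w(0)\in\p'_\C$, and that $[\bar v,w]=0$. By \eqref{mumu}, $(\mu(v),\mu(w))\leqslant0$ on both closed half-lines. The function $\psi=\frac12|w|^2$ satisfies $\dot\psi=2(T,\mu(w))$, and therefore
\begin{align*}
\ddot\psi&=2|H_Tw|^2-2s(\mu(v),\mu(w))\geqslant2|H_Tw|^2,\\
\dot\psi(0^+)-\dot\psi(0^-)&=-2(1-s)\bigl(\mu(v(0^+)),\mu(w(0))\bigr)\geqslant0 .
\end{align*}
Thus $\psi$ is convex on $\R$.

It is also bounded. This is clear for $t<0$, and for all $t$ in case (II). In case (I), as $t\to+\infty$, we have $T-\Phi(y)=O(e^{-2\delta t})$ and $w=O(e^{\delta t})$. So $\dot w=H_{\Phi(y)}w+r$ with $r=O(e^{-\delta t})$. The components of $w$ for the eigenvalues $\leqslant0$ are then bounded. The component for an eigenvalue $\beta>\delta$ equals $-\int_t^\infty e^{\beta(t-t')}r_\beta(t')\,dt'$, which is bounded too. By \eqref{gap} there are no other components.

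Hence $\psi$ is constant and $H_Tw=0$. As $t\to-\infty$, $H_T$ tends to $H_\xi$, which is invertible on $\p'_\C$. So $w$ vanishes near $-\infty$, and the constant $\psi$ is zero.
\end{proof}

\section{The two ends of the deformation}\label{sec:ends}

We now identify $\M_0$ with $\Y$ and $\M_1$ with $Y$. The map $F$ of Theorem \ref{thA} is obtained by composing these two identifications with the map of Proposition \ref{moser}.

\subsection{The case $s=0$}

\begin{prop}\label{s0}
The map $(y,v)\mapsto(y,v(0^+))$ is a $K'$-equivariant symplectic embedding of $\M_0$ in $N\times\p_\C$. Its image is $\Y$, and it takes $\xi$ to $\phi$.
\end{prop}

\begin{proof}
For $s=0$, we have $T=\Phi(y)$ when $t>0$, and $T=\xi=\phi(y,v(0^+))$ when $t<0$. So $v(t)$ equals $e^{-tH_{\Phi(y)}}v(0^+)$ and $e^{-tH_\xi}\pi v(0^+)$ on the two half-lines. This path lies in $\V$ exactly when $v(0^+)\in\p^+_{\Phi(y)}$ and $\pi v(0^+)\in\p'^-_\xi$. The map is therefore a bijection onto $\Y$. Its inverse is continuous, by these formulas and dominated convergence. It pulls $\Omega_N+\omega$ back to the nondegenerate form $\Omega_0$, so it is an immersion.
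\end{proof}

\subsection{The case $s=1$}

Let $(y,v)\in\M_1$. Write $v=A+iB$ with $A,B\in\p$, and put $x=T+A$. The equations of $\M_1$ are Nahm's equations $\dot T=-[A,B]$, $\dot A=-[T,B]$, $\dot B=[T,A]$. With the matching conditions, they read
\begin{gather}
\dot x=[B,x],\qquad x(0^-)=\pi x(0^+),\label{lax}\\
\dot B=[T,A],\qquad B(0^-)=\pi B(0^+).\label{EL}
\end{gather}
Since $B\in L^1$, there is a unique continuous curve $g:\R\to G$ with $\dot gg^{-1}=B$ and $g(-\infty)=1$. It lies in $G'$ for $t\leqslant0$ and has a limit $g(\infty)$. Put
\[
m=\Psi(y,v)=g(\infty)^{-1}y\in M .
\]
By \eqref{lax}, we have $x(t)=g(t)\xi$ for $t<0$, and $x(t)=g(t)\Phi(m)$ for $t>0$. The condition at $0$ then gives $\pi\Phi(m)=\xi$, so $m\in Y$.

The time-ordered exponential is a smooth map $L^1(\R,\g)\to G$, so $\Psi:\M_1\to Y$ is smooth. It is $K'$-equivariant, it commutes with the automorphisms of $M$, and $\Psi(y,0)=y$.

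\begin{prop}\label{s1}
The map $\Psi:(\M_1,\Omega_1)\to(Y,\Omega)$ is a symplectomorphism.
\end{prop}

\begin{proof}
The two manifolds have the same dimension. It is enough to prove that $\Psi^*\Omega=\Omega_1$ and that $\Psi$ is bijective.

\step{Step 1: $\Psi^*\Omega=\Omega_1$.}
Define $\Psi_t:\M_1\to M$ by $\Psi_t=g(t)g(\infty)^{-1}y$. The factor $g(\infty)g(t)^{-1}$ is the time-ordered exponential of $B\mathbf 1_{[t,\infty)}$. So $\Psi_t$ and its differential converge pointwise, to $\Psi$ as $t\to-\infty$ and to $y$ as $t\to+\infty$.

We have $\partial_t\Psi_t=B(t)\cdot\Psi_t$. Also $\Phi\circ\Psi_t=x(t)$ for $t>0$, while $\pi\circ\Phi\circ\Psi_t=x(t)$ and $B(t)\in\p'$ for $t<0$. In both cases, Cartan's formula gives
\[
\frac{d}{dt}\Psi_t^*\Omega=d\,b\bigl(B(t),dx(t)\bigr)=-d\bigl(B(t),dA(t)\bigr)=-v(t)^*\omega .
\]
Integrating over $\R$, we get $\Psi^*\Omega=\Omega_N+\int v(t)^*\omega\,dt=\Omega_1$.

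\step{Step 2: a variational problem.}
Fix $m\in Y$, and put $x_+=\Phi(m)$ and $x_-=\pi\Phi(m)$. The symmetric space $S=G/K$, with origin $o$, has nonpositive curvature, and $S'=G'/K'$ is totally geodesic in it. Define $V_+$ on $S$ and $V_-$ on $S'$ by
\[
V_\pm(g^{-1}o)=\tfrac12|(gx_\pm)_\p|^2=\tfrac14\bigl(|gx_\pm|^2-b(x_\pm,x_\pm)\bigr).
\]
These functions are geodesically convex, because for $Z\in\p$ the function $t\mapsto|e^{tZ}x|^2$ is a nonnegative combination of exponentials. On the locally $H^1$ curves $h:\R\to S$ with $h(t)\in S'$ for $t\leqslant0$, consider the action
\[
\mathcal A(h)=\frac12\int_\R|\dot h|^2+\int_{-\infty}^0V_-(h)+\int_0^\infty V_+(h).
\]
A curve that is critical for compactly supported variations is smooth on both closed half-lines and satisfies
\begin{equation}\label{newton}
\nabla_t\dot h=\operatorname{grad}V_\pm(h),\qquad \dot h(0^+)-\dot h(0^-)\perp S' .
\end{equation}

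Write $h=g^{-1}o$, where $g$ is continuous, $g(t)\in G'$ for $t\leqslant0$, and $B=\dot gg^{-1}\in\p$. This lift is unique up to a constant left factor in $K'$. Put $x=T+A=gx_\pm$ on the two half-lines. Then \eqref{lax} holds automatically, and $\mathcal A(h)=\frac12\int(|A|^2+|B|^2)$. The first variation of $\mathcal A$ along $e^{\varepsilon Z(t)}g(t)$, with $Z(t)\in\p$ and $Z(t)\in\p'$ for $t\leqslant0$, is
\[
\int_\R(\dot Z,B)+(Z,[T,A]) .
\]
So $h$ is critical if and only if \eqref{EL} holds.

\step{Step 3: $\Psi$ is injective.}
Two preimages of $m$ give two critical curves $h_1$ and $h_2$. Both converge at $\pm\infty$, and both tend to $o$ at $-\infty$. Let $\gamma_t:[0,1]\to S$ be the geodesic from $h_1(t)$ to $h_2(t)$, and put $f=\frac12d(h_1,h_2)^2$.

The squared distance is smooth and convex on $S\times S$. By \eqref{newton}, for $t\neq0$,
\[
\ddot f\geqslant(V_\pm\circ\gamma_t)'(1)-(V_\pm\circ\gamma_t)'(0)\geqslant0 .
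\]
Moreover $\dot f=(\gamma_t'(1),\dot h_2)-(\gamma_t'(0),\dot h_1)$ is continuous at $0$, because $\gamma_0$ lies in $S'$. So $f$ is convex and bounded, and it tends to $0$ at $-\infty$. Hence $h_1=h_2$. The two lifts agree, since both tend to $1$ at $-\infty$. They determine $v$ and $y=g(\infty)m$.

\step{Step 4: $\Psi$ is surjective.}
The element $x_+$ is elliptic, so $V_+$ has a zero. Also $V_-(o)=0$. Hence some curves have finite action. By \eqref{sinh},
\[
V_-\geqslant\tfrac12\kappa'(x_-)^2\,d(o,\cdot)^2 .
\]
A bound on $\mathcal A(h)$ therefore bounds the $H^1$ norm of $d(o,h)$ on $(-\infty,0]$, and so it bounds $d(o,h(0))$. By Ascoli's theorem and lower semicontinuity, $\mathcal A$ has a minimizer.

This minimizer gives a solution of \eqref{lax} and \eqref{EL} with $v=A+iB\in L^2$. Then $\dot T\in L^1$, so $T$ has limits at $\pm\infty$. As $|\dot v|\leqslant C|v|$, the function $v$ tends to $0$ at $\pm\infty$. Elliptic orbits are closed, so
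\[
T(-\infty)\in K'\cdot x_-,\qquad\eta:=T(+\infty)\in G\cdot x_+\cap\kk .
\]

We claim that $v\in\V$. Apply Lemma \ref{decay} on a half-line where $v\neq0$. Since $v\in L^2$, the eigenvalue $\ell$ is nonnegative, and the claim follows once we know that $\ell\neq0$. This is automatic at $-\infty$, and also at $+\infty$ in case (II).

Consider the end $+\infty$ in case (I). The function $|A|^2-|B|^2$ is constant by Nahm's equations, so $|A|=|B|$. The map $(k,Z)\mapsto ke^Z\eta$, from $K\times[\eta,\p]$ to the closed submanifold $\Orb_\Lambda$, is a submersion at $(1,0)$. So for large $t$ we can write $x(t)=ke^Z\eta$ with $Z\in[\eta,\p]$ tending to $0$. Then
\[
k^{-1}A=[Z,\eta]+O(|Z|^3),\qquad k^{-1}T=\eta+O(|Z|^2).
\]
On $[\eta,\p]$ we have $|[\eta,\cdot\,]|\geqslant\kappa(\Lambda)|\cdot|$. It follows that, for large $t$,
\[
|H_Tv|\geqslant|[T,A]|\geqslant\tfrac12\kappa(\Lambda)|A|\geqslant\tfrac14\kappa(\Lambda)|v| .
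\]
By Lemma \ref{decay} this excludes $\ell=0$, and the claim is proved.

In particular $B\in L^1$, so $g(\pm\infty)$ exist. Since $g(-\infty)x_-=T(-\infty)$ lies in $\kk'$, we have $g(-\infty)\in K'$. After changing the lift we may assume that $g(-\infty)=1$. The point $y=g(\infty)m$ satisfies $\Phi(y)=T(+\infty)\in\kk$. Therefore $(y,v)\in\M_1$ and $\Psi(y,v)=m$.
\end{proof}

Propositions \ref{moser}, \ref{s0} and \ref{s1}, together with Lemma \ref{slice}, prove Theorem \ref{thA}.

\section{Orbits with strongly elliptic projection}\label{sec:criterion}

This section proves Theorem \ref{thB}. We fix $\Lambda\in\kk_\se$ and put
\[
\mathcal X=\{(\eta,v)\ ;\ \eta\in K\cdot\Lambda,\ v\in\p^+_\eta\},\qquad Q(v)=b(\pi v,\pi v)=b(\pi v,v).
\]
Each $\p^+_\eta$ is its own $b$-orthogonal in $\p_\C$, and $\pi$ is symmetric for $b$. So condition (b) holds if and only if $Q$ vanishes on $\mathcal X$.

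Suppose that $\pi$ is proper on $\Orb_\Lambda$. For $x\in\Orb_\Lambda$, the stabilizer of $\pi x$ in $G'$ keeps $x$ in a compact fibre of $\pi$. Since $G'$ acts properly on $\Orb_\Lambda=G/K_\Lambda$, this stabilizer is compact. Hence properness implies (a).

\subsection{Condition (b) implies condition (a)}\label{par:ba}

Let $(\eta,v)\in\mathcal X$ and $\xi=\phi(\eta,v)$. Differentiating $Q(kv)=0$ gives $b(\pi v,[X,v])=0$ for all $X\in\kk$, that is, $[v,\pi v]=0$. Put $P=\pi(\p^+_\eta)$. By (b), $\p^+_\eta=P\oplus(\p^+_\eta\cap\q_\C)$, and the identity just obtained shows that the two summands commute.

If $w\in P$ commutes with $v$, then \eqref{mumu} gives
\begin{equation}\label{pos}
(H_\xi w,w)=2\bigl(\eta+\mu(v),\mu(w)\bigr)\geqslant(H_\eta w,w)\geqslant\kappa(\Lambda)|w|^2 .
\end{equation}
Taking $w=\pi v$, we see that $\pi v=0$ on $\Y$. Conversely, if $\pi v=0$, then \eqref{pos} holds on all of $P$. As $\p'_\C=P\oplus\bar P$, the min-max principle shows that half of the eigenvalues of $H_\xi$ on $\p'_\C$ are at least $\kappa(\Lambda)$. The others are their opposites. Therefore
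\begin{equation}\label{bundle}
\Y=\{(\eta,v)\ ;\ \eta\in K\cdot\Lambda,\ v\in\p^+_\eta\cap\q_\C\},
\end{equation}
and $\phi(\Y)$ is contained in the closed subset
\[
\Sigma=\{\xi\in\kk'\ ;\ |[\xi,Z]|\geqslant\kappa(\Lambda)|Z|\text{ for all }Z\in\p'\}\subset\kk'_\se .
\]
By \eqref{sinh}, $G'\cdot\Sigma$ is closed in $\g'$. By Theorem \ref{thA}, the nonempty open subset $\Orb_\Lambda\cap\pi^{-1}(\g'_\se)$ of $\Orb_\Lambda$ equals $\Orb_\Lambda\cap\pi^{-1}(G'\cdot\Sigma)$, so it is also closed. Since $\Orb_\Lambda$ is connected, (a) holds, and $\Orb_\Lambda\simeq G'\times_{K'}\Y$.

\subsection{Condition (a) implies condition (b)}

The argument is a form of Kirwan's study of the minimum of the norm of a moment map \cite{Kir}. The manifold $\mathcal X$ is a homogeneous holomorphic vector bundle over the flag variety $K\cdot\Lambda$. It is connected and K\"ahler, with metric $(\Omega_N+\omega)(J\,\cdot,\cdot)$, and $\phi$ is its moment map for $K'$. Theorem \ref{thA}, applied to the subgroup $K'$, shows that
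\begin{equation}\label{image}
\phi(\mathcal X)=\{(\pi x)_\kk\ ;\ x\in\Orb_\Lambda\}.
\end{equation}

\step{Step 1: $|\phi|$ attains its minimum on $\mathcal X$.}
For $\varepsilon>0$, let $(\eta,v)$ minimize the proper function $|\phi|^2+\varepsilon|v|^2$. We may assume that $\xi=\phi(\eta,v)$ lies in a fixed Cartan subalgebra $\mathfrak t'$ of $\kk'$. Comparison with $(\Lambda,0)$ gives $|\xi|\leqslant|\Lambda|$. The Hamiltonian vector field of our function vanishes at $(\eta,v)$, so $H_\xi v=-\varepsilon v$.

Write $v=\sum v_\beta$ as a sum of weight vectors for $\mathfrak t'$. The weights that occur satisfy $(\beta,\xi)=-\varepsilon$, so their convex hull does not contain $0$. The projection of $\mu(v)$ on $\mathfrak t'$ is $\frac12\sum|v_\beta|^2\beta$, and its norm is at most $2|\Lambda|$. There are finitely many sets of weights, so $|v|$ is bounded independently of $\varepsilon$. Any limit point of $(\eta,v)$ as $\varepsilon\to0$ minimizes $|\phi|$.

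\step{Step 2: if $z$ minimizes $|\phi|$, then $\xi=\phi(z)$ belongs to $\kk'_\se$.}
By \eqref{image}, $\xi=(\pi x)_\kk$ for some $x\in\Orb_\Lambda$. By (a), $\pi x$ is $G'$-conjugate to some $\xi_1\in\kk'_\se$, which also lies in the set \eqref{image}. The invariance of $b$ gives $|\xi_1|^2=|\xi|^2-|(\pi x)_\p|^2$. By minimality $(\pi x)_\p=0$, so $\xi\in\g'_\se\cap\kk'=\kk'_\se$.

\step{Step 3: $Q$ vanishes on $\mathcal X$.}
The point $z$ is fixed by the closure $C$ of $\exp(\R\xi)$, a compact torus. Let $W$ be the Hermitian orthogonal of $\kk'_\C\cdot z$ in $T_z\mathcal X$. It is stable under $C$, and $d\phi$ vanishes on it. So the Hessians of $\frac12|\phi|^2$ and of $(\phi,\xi)$ agree on $W$. As $z$ is a minimum, $\xi$ acts on $W$ by $i$ times a nonnegative operator.

In a $C$-equivariant holomorphic chart at $z$, the subspace $W$ defines a germ of complex submanifold $\mathcal W$. The map $(\eta,v)\mapsto\pi v$ is holomorphic and equivariant, so its Taylor expansion on $\mathcal W$ takes values in the nonnegative eigenspaces of $H_\xi$. By Step 2, $\pi v\in\p'^+_\xi$ on $\mathcal W$, and so $Q=0$ on $\mathcal W$. Now $Q$ is holomorphic and $K'_\C$-invariant, and $K'_\C\cdot\mathcal W$ contains a neighbourhood of $z$. Hence $Q=0$ on $\mathcal X$. This completes the proof of Theorem \ref{thB}.

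\section{Holomorphic orbits. Examples}\label{sec:hol}

We deduce the two corollaries, and then give two examples outside the range of Paradan's conjecture.

\subsection{Proofs of Corollaries \ref{corC} and \ref{corD}}

Put $\p^+=\p^+_{z_0}$. The map
\[
A\longmapsto\tfrac1{\sqrt2}\bigl(A-i[z_0,A]\bigr)
\]
is a $K$-equivariant isomorphism from $(\p,\Omega_\p)$ onto $(\p^+,\omega)$.

\begin{proof}[Proof of Corollary \ref{corC}]
The hypothesis says that $\pi$ commutes with $\ad z_0$ on $\p$. So (b) holds for every $\Lambda\in\U$, and the isomorphism above maps $\q$ onto $\p^+\cap\q_\C$. By Theorem \ref{thB}, $\pi\Phi(M)\subset\g'_\se$, and hence $Y=(\pi\circ\Phi)^{-1}(\kk')$. The conditions defining $\Y$ depend on $y$ only through $\Phi(y)\in\U$, so \eqref{bundle} gives $\Y=N\times(\p^+\cap\q_\C)$. We conclude by Theorem \ref{thA}.
\end{proof}

By Theorem \ref{thB}, the hypothesis $[z_0,\p']\subset\p'$ is also necessary for a holomorphic orbit to project into $\g'_\se$.

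\begin{proof}[Proof of Corollary \ref{corD}]
Let $M=G\times\U\subset G\times\g\simeq T^*G$. It is symplectic, by Lemma \ref{slice} for the right action. For the left action it is of kind (II), with $\Phi(g,\eta)=g\eta$, and $N=K\times\U$ is open in $T^*K$. The group $K$ acts freely on $M$ by the automorphisms $(g,\eta)\mapsto(gk^{-1},k\eta)$.

Theorem \ref{thA} with $G'=K$ gives a symplectomorphism $N\times\p\to M$ that commutes with these automorphisms. It therefore induces a Poisson diffeomorphism $(N/K)\times\p\to M/K$. The moment map $\Phi$ identifies the Poisson manifolds $N/K$ and $M/K$ with $\U$ and $G\cdot\U$.
\end{proof}

\subsection{Examples}

\begin{exple}
Assume that $G/K$ and $G'/K'$ are both Hermitian, with no relation between their complex structures, and let $\Lambda\in\U$. For $\xi\in\U'$, the space $\p'^-_\xi$ is a fixed subspace $\p'^-$. Put
\[
\mathfrak e=\{v\in\p^+\ ;\ \pi v\in\p'^-\}.
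\]
By Theorem \ref{thA}, $\Orb_\Lambda\cap\pi^{-1}(\U')$ is isomorphic to the open subset $\phi^{-1}(\U')$ of $K\cdot\Lambda\times\mathfrak e$. In particular
\[
\pi(\Orb_\Lambda)\cap\Chol'=\phi(K\cdot\Lambda\times\mathfrak e)\cap\Chol' .
\]
When $z_0\in\kk'$ this recovers Paradan's equality of polyhedra. For the diagonal action of $G'$ on the product of a holomorphic and an antiholomorphic orbit, one finds $\mathfrak e\simeq\p'^-$.
\end{exple}

\begin{exple}
Let $G=SO_0(2p,q)$ and $G'=SO_0(2p,r)$, with $p\geqslant2$ and $1\leqslant r\leqslant q$. Let $\Lambda\in\mathfrak{so}(2p)$ be a complex structure on $\R^{2p}$. Here $\p=\R^{2p}\otimes\R^q$ and $\p^+_\eta=\mathcal S_\eta\otimes\C^q$, where $\mathcal S$ is the tautological bundle of maximal isotropic subspaces over $K\cdot\Lambda=SO(2p)/U(p)$. The orbit is strongly elliptic and is not holomorphic. Condition (b) holds, so
\[
\Orb_\Lambda\simeq G'\times_{K'}\mathcal S^{\oplus(q-r)}
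\]
as Hamiltonian $G'$-manifolds.
\end{exple}

\bigskip
\noindent\textbf{Abstract.}
For any elliptic coadjoint orbit of a real reductive group $G$ and any connected reductive subgroup $G'$, we give an explicit model, as a Hamiltonian $G'$-manifold, of the part of the orbit that projects to strongly elliptic elements. The same model applies to all Hamiltonian $G$-manifolds with strongly elliptic moment image. This extends the symplectomorphisms of McDuff and Deltour to noncompact subgroups and proves a conjecture of Paradan.

\smallskip
\noindent\textbf{Keywords.} Coadjoint orbit, symplectic slice, McDuff's symplectomorphism, Nahm's equations, Moser's argument.

\end{document}
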